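\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\opT}{\operatorname{T}}
\newcommand{\opM}{\operatorname{M}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Counterexamples to sampled Gabor phase retrieval: A proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    Alaifari and Wellershoff showed that, for every family of equidistant parallel lines in the time-frequency plane, there are two well-concentrated signals which differ by more than a global phase although their Gabor transform magnitudes coincide on the lines. We give a short, self-contained proof of their theorem, for the same signals and with an explicit constant in the decay estimate. The equality of the magnitudes comes from a single change of variables, and the Gabor transforms of the signals are never computed.
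\end{abstract}

\section{Introduction}

Let $\phi(t) = \rme^{-\pi t^2}$. The Gabor transform of $f \in L^2(\bbR)$ is the function
\[
    \calV_\phi f(x,\omega) = \int_\bbR f(t) \phi(t-x) \rme^{-2\pi\rmi t \omega} \dd t,
    \qquad (x,\omega) \in \bbR^2.
\]
In \emph{Gabor phase retrieval}, one is given $\abs{\calV_\phi f}$ on a set $S \subset \bbR^2$ and asked to find $f$. At best, this can be done \emph{up to global phase}, that is, up to a constant factor of modulus one. The choice $S = \bbR^2$ determines every $f \in L^2(\bbR)$ in this sense, and so do certain uniformly discrete sets \cite{DGLT}. For the sampling sets most common in practice, one is led to ask:

\begin{question}
    \label{q:lattice}
    Can $S$ be a lattice if every signal in $L^2(\bbR)$ is to be determined up to global phase?
\end{question}

Alaifari and Wellershoff \cite{AW} proved that it cannot. They exhibit a pair of signals, compute both Gabor transforms in closed form and compare the results on vertical lines. They then pass to general lines by quoting the rotation formula for the fractional Fourier transform. The shortest later arguments that we know of reduce the comparison to the entire functions $1 \pm \rmi\delta\rme^{\pi z/a}$ \cite{ABSW,ABW}; see \cite{CLS} for a general criterion of this kind. That reduction requires either the Bargmann transform or the closed form of $\calV_\phi\phi$, including its phase. Closest to the present paper is the work of Grohs and Liehr \cite{GL1,GL2}, who treat arbitrary windows by conjugating the coefficients in a linear combination of shifts of the reflected window.

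Our contribution is a simpler proof of the whole main theorem of \cite{AW}. It rests on the following observation: \emph{at every sampled position of the window, the two windowed signals are mirror images of each other, up to sign}. A real function and its mirror image have the same Fourier magnitude, so there is nothing to compute. The rotation and the decay estimate both follow from one classical property of Gaussians, which we prove as well. Beyond calculus, we only use Plancherel's theorem.

\subsection{Basic notions}

We identify $(x,\omega) \in \bbR^2$ with $z = x + \rmi\omega \in \bbC$, so that the rotation by $\alpha \in \bbR$ is $R_\alpha z = \rme^{\rmi\alpha} z$. We write $\opT_x f(t) = f(t-x)$ and $\opM_\omega f(t) = \rme^{2\pi\rmi t\omega} f(t)$, and we set $\phi_z := \opM_\omega \opT_x \phi$. In terms of the inner product of $L^2(\bbR)$,
\[
    \calV_\phi f(z) = (f,\phi_z), \qquad \lVert \phi_z \rVert^2 = \int_\bbR \rme^{-2\pi t^2} \dd t = 2^{-1/2}.
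\]

For $\alpha \in \bbR \setminus \pi\bbZ$, the \emph{fractional Fourier transform} of a Schwartz function $f$ is
\[
    \calF_\alpha f(s) := \int_\bbR K_\alpha(s,t) f(t) \dd t, \qquad
    K_\alpha(s,t) := c_\alpha \exp\left( \pi\rmi (s^2+t^2) \cot\alpha - \frac{2\pi\rmi st}{\sin\alpha} \right),
\]
where $c_\alpha^2 = 1 - \rmi\cot\alpha$ and $\operatorname{Re} c_\alpha > 0$. For $k \in \bbZ$, one sets $\calF_{k\pi} f(s) := f((-1)^k s)$. Since $\abs{c_\alpha} = \abs{\sin\alpha}^{-1/2}$, the integral operator is composed of the Fourier transform, a normalised dilation and two multiplications by unimodular chirps. Hence every $\calF_\alpha$ preserves the Schwartz space and extends to a unitary operator on $L^2(\bbR)$. The same is true of
\[
    U_{\alpha,\lambda} := \opT_{x_0} \opM_{\omega_0} \calF_{-\alpha}, \qquad \alpha \in \bbR, \quad \lambda = x_0 + \rmi\omega_0 \in \bbC.
\]

It is well known that these operators act on the time-frequency plane by rigid motions (see, for instance, \cite{Jaming}). The argument below is the classical one from quantum mechanics: the $\phi_z$ are the eigenfunctions of the annihilation operator \cite{Glauber}, and $\calF_\alpha$ obeys a simple commutation rule with that operator (cf.~\cite{Namias}).

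\begin{lemma}
    \label{lem:motion}
    For $\alpha \in \bbR$ and $\lambda, z \in \bbC$, the functions $U_{\alpha,\lambda}\phi_z$ and $\phi_{R_\alpha z + \lambda}$ agree up to global phase.
\end{lemma}

\begin{proof}
    For Schwartz functions $u$, let $Au(t) := t u(t) + u'(t)/(2\pi)$. The solutions of the first-order equation $Au = zu$ are exactly the multiples of $\phi_z$. Moreover,
    \[
        A \opT_x = \opT_x (A + x), \qquad A \opM_\omega = \opM_\omega (A + \rmi\omega), \qquad A \calF_\alpha = \rme^{-\rmi\alpha} \calF_\alpha A.
    \]
    The first two rules are immediate, as is the third for $\alpha \in \pi\bbZ$. For all other $\alpha$, the third rule follows by integration by parts from
    \[
        \left( s + \frac{\partial_s}{2\pi} \right) K_\alpha
        = \frac{\rmi (\rme^{-\rmi\alpha} s - t)}{\sin\alpha} K_\alpha
        = \rme^{-\rmi\alpha} \left( t - \frac{\partial_t}{2\pi} \right) K_\alpha.
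    \]
    Therefore, $u = U_{\alpha,\lambda}\phi_z$ solves $Au = (\rme^{\rmi\alpha} z + \lambda) u$ and is a multiple of $\phi_{R_\alpha z + \lambda}$. The two functions have the same norm, so the factor has modulus one.
\end{proof}

\section{Main result}

Fix $a > 0$. The signals found in \cite{AW} for the lines $a\bbZ \times \bbR$ are the real-valued functions
\begin{equation}
    \label{eq:fpm}
    f_\pm := p_\pm \phi, \qquad p_\pm(t) := \cos\left( \frac{\pi t}{a} \right) \pm \sin\left( \frac{\pi t}{a} \right).
\end{equation}
As observed there, $f_-(a/4) = 0 \neq f_+(a/4)$. Both functions are continuous, so $f_+$ is not a multiple of $f_-$ in $L^2(\bbR)$. The heart of the matter is the following lemma.

\begin{lemma}
    \label{lem:reflection}
    The functions in \eqref{eq:fpm} satisfy $\abs{\calV_\phi f_+} = \abs{\calV_\phi f_-}$ on $a\bbZ \times \bbR$.
\end{lemma}

\begin{remark}
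    The underlying symmetry is already present in the proof of \cite[Theorem~3.1]{GL1}, where conjugation and reflection are moved through each term of a sum of shifted windows by a chain of operator identities. Keeping the periodic factor in one piece reduces that calculation to a single substitution.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:reflection}]
    Let $x = ak$ with $k \in \bbZ$. The reflection $t \mapsto x - t$ leaves $\phi(t)\phi(t-x)$ unchanged, and $p_+(x-t) = (-1)^k p_-(t)$. Substituting it in the integral which defines $\calV_\phi f_+$ gives
    \[
        \calV_\phi f_+(x,\omega)
        = (-1)^k \int_\bbR p_-(t) \phi(t) \phi(t-x) \rme^{-2\pi\rmi (x-t)\omega} \dd t
        = (-1)^k \rme^{-2\pi\rmi x\omega} \, \overline{\calV_\phi f_-(x,\omega)}. \qedhere
    \]
\end{proof}

To reach arbitrary equidistant parallel lines, we follow \cite{AW} and consider
\begin{equation}
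    \label{eq:moved}
    f_\pm^{\alpha,\lambda} := U_{\alpha,\lambda} f_\pm = \opT_{x_0} \opM_{\omega_0} \calF_{-\alpha} f_\pm.
\end{equation}

\begin{theorem}[Main theorem; Alaifari and Wellershoff \cite{AW}]
    \label{thm:main}
    For all $a > 0$, $\alpha \in \bbR$ and $\lambda = (x_0,\omega_0) \in \bbR^2$, the two functions in \eqref{eq:moved} do not agree up to global phase, while
    \[
        \abs{\calV_\phi f_+^{\alpha,\lambda}} = \abs{\calV_\phi f_-^{\alpha,\lambda}} \mbox{ on } R_\alpha(a\bbZ \times \bbR) + \lambda.
    \]
    In addition, for every $\epsilon > 0$,
    \[
        \abs{\calV_\phi f_\pm^{\alpha,\lambda}(x,\omega)} \leq C_\epsilon \rme^{-\left( \frac{\pi}{2} - \epsilon \right)\left( x^2 + \omega^2 \right)}, \qquad x,\omega \in \bbR,
    \]
    where $C_\epsilon := \rme^{\pi^2\rho^2/(4\epsilon)} \geq 1$ and $\rho := \abs{\lambda} + 1/(2a)$.
\end{theorem}

\begin{remark}
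    The theorem answers Question \ref{q:lattice}, even for shifted lattices. If $v_1,v_2 \in \bbC$ are linearly independent over $\bbR$, choose $\alpha$ with $\rme^{-\rmi\alpha} v_2 \in \rmi\bbR$ and put $a = \abs{\operatorname{Re}(\rme^{-\rmi\alpha} v_1)} > 0$. Then $v_1\bbZ + v_2\bbZ + \lambda$ is contained in $R_\alpha(a\bbZ \times \bbR) + \lambda$. For a rectangular lattice $a\bbZ \times b\bbZ$, the real-valued pair $f_\pm$ suffices.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Write $U = U_{\alpha,\lambda}$. Since $U$ is unitary and $f_+$ is not a multiple of $f_-$, the function $Uf_+$ is not a multiple of $Uf_-$. By Lemma \ref{lem:motion},
    \[
        \abs{\calV_\phi f_\pm^{\alpha,\lambda}(R_\alpha z + \lambda)} = \abs{(Uf_\pm, U\phi_z)} = \abs{\calV_\phi f_\pm(z)},
    \]
    so the equality of the magnitudes follows from Lemma \ref{lem:reflection}.

    For the decay, let $w,z \in \bbC$ and $r = \abs{z-w}$. Some rigid motion takes $-r/2$ to $w$ and $r/2$ to $z$. Lemma \ref{lem:motion} and unitarity thus give
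    \begin{equation}
        \label{eq:overlap}
        \abs{(\phi_w,\phi_z)} = \int_\bbR \phi\left( t + \frac{r}{2} \right) \phi\left( t - \frac{r}{2} \right) \dd t
        = \int_\bbR \rme^{-2\pi t^2 - \frac{\pi}{2} r^2} \dd t = 2^{-1/2} \rme^{-\frac{\pi}{2} \abs{z-w}^2}.
    \end{equation}
    By Euler's formula, $f_\pm = \frac{1 \mp \rmi}{2} \phi_{\rmi/(2a)} + \frac{1 \pm \rmi}{2} \phi_{-\rmi/(2a)}$. Hence, again by Lemma \ref{lem:motion}, $Uf_\pm$ is a sum of two terms $c\,\phi_w$ with $\abs{c} = 2^{-1/2}$ and $\abs{w} \leq \rho$. As $\abs{z-w}^2 \geq \abs{z}^2 - 2\rho\abs{z}$ for such $w$, equation \eqref{eq:overlap} yields
    \[
        \abs{\calV_\phi f_\pm^{\alpha,\lambda}(z)} \leq \rme^{\pi\rho\abs{z} - \frac{\pi}{2}\abs{z}^2} \leq C_\epsilon \rme^{-\left( \frac{\pi}{2} - \epsilon \right)\abs{z}^2},
    \]
    where the last step is the inequality $\pi\rho\abs{z} \leq \epsilon\abs{z}^2 + \pi^2\rho^2/(4\epsilon)$.
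\end{proof}

\begin{remark}
    The reflection argument does not depend on the window being Gaussian. Let $0 \neq g \in L^2(\bbR)$, let $\calV_g f(x,\omega) := (f,\opM_\omega \opT_x g)$ and put $h_\pm(t) := p_\pm(t) g(-t)$. The reflection $t \mapsto x-t$ turns $g(-t)\overline{g(t-x)}$ into its complex conjugate, so the substitution from Lemma \ref{lem:reflection} gives $\abs{\calV_g h_+} = \abs{\calV_g h_-}$ on $a\bbZ \times \bbR$. Also, $h_+ \neq c\,h_-$ for every $c \in \bbC$, because the non-zero trigonometric polynomial $p_+ - c\,p_-$ has only countably many zeros. For vertical lines, this reproves the non-uniqueness theorem of Grohs and Liehr \cite{GL1}.
\end{remark}

\end{document}
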